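\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{nonum-proposition}{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\calO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Stable connectivity over a base without a presentation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a noetherian base of dimension $d$, the $\A^1$-localisation of a connective
sheaf of spectra is $(-d)$-connective, and so is its $\PP^1$-stabilisation.
This theorem is due to Morel over a field and to Druzhinin in general.
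The known proofs over a base pass through a version of Gabber's presentation lemma.
We replace that lemma by the substitution $x_\nu=a_\nu+t^{N^{\nu-1}}$ and the Hensel
factorisation of one polynomial in $t$. The argument is the same for all residue
fields, and it also covers bases of finite valuative dimension.
\end{abstract}

\subjclass[2020]{14F42, 55Q10}
\keywords{stable motivic homotopy groups, connectivity theorems, Hensel's lemma}
\maketitle

\section{Introduction}

\subsection{The stable connectivity theorem.}
Morel proved that $\A^1$-localisation over a field preserves connective spectra
\cite{Mor0,Mor1}, and Ayoub showed that this fails over a general base \cite{Ayo}.
The loss of connectivity is nevertheless bounded by the dimension of the base.
For infinite residue fields the bound was obtained by Schmidt and Strunk over Dedekind
schemes \cite{SS}, and by Deshmukh, Hogadi, Kulkarni and Yadav over noetherian domains
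\cite{DHKY}. Druzhinin removed the condition on the residue fields \cite{Dr}.
Bouis and Kundu then simplified the proof and extended the result to spaces and to
bases of finite valuative dimension \cite{BK2}.

Call a Nisnevich sheaf of $S^1$-spectra on $\Sm_S$ \emph{connective} if its Nisnevich
homotopy sheaves vanish in negative degrees. This includes the sheafification of any
sectionwise connective presheaf. We give a short proof of the following statement.

\begin{theorem}\label{th:main}
Let $S$ be a locally noetherian scheme of Krull dimension $d$ or, more generally, any
scheme such that
\begin{equation}\label{eq:D}
\dim \A^m_S\leq d+m\quad\text{for all } m\geq 0.\tag{D}
\end{equation}
Let $U$ be an essentially smooth local henselian $S$-scheme, and let $F$ be a
connective sheaf of spectra on $\Sm_S$. Then for all $i>d$ and $j\in\mathbb Z$,
\[
[U,F\wedge S^i]_{\SH_{S^1}(S)}=0,\qquad
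[U,\Sigma^\infty_{\Gm}F\wedge\Gm^{\wedge j}\wedge S^i]_{\SH(S)}=0 .
\]
\end{theorem}

The noetherian case is the main theorem of \cite{Dr}. Condition \eqref{eq:D} holds for
all schemes of valuative dimension at most $d$ \cite[Proposition 2.3.2]{EHIK1}, so the
stable theorem of \cite{BK2} is included as well.

The preprint \cite{Dr} leaves the noetherian convention of \cite{MV} implicit and
mentions only the Krull dimension. Some such convention is necessary. In the appendix,
which is independent of the proof, we construct a non-noetherian $S$ of Krull
dimension $1$ for which the second group is non-zero with $i=2$ and $j=0$.

\subsection{Earlier proofs over a base.}
These follow Morel's two steps. A \emph{vanishing theorem} kills the groups in question
on schemes of dimension at most $d$. An \emph{injectivity theorem} transfers the
vanishing to $U$ from the localisation at the generic point of its closed fibre.

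The geometry lies in the second step. Given a class on a smooth scheme $X$ with support
$Z$, one constructs, locally on $X$, an \'etale map $X\to\A^1_T$ that identifies $Z$
with a closed subscheme finite over $T$, and then passes to $\PP^1_T$.
In \cite{Dr} this presentation is built over a henselian $T$, by an inductive choice of
a projection followed by the choice of a coordinate generating the residue field.
The proof in \cite{BK2} uses the presentation lemma of \cite[Section 2]{BK1}. That
lemma is obtained by lifting a presentation of the closed fibre, which is supplied by
Gabber's lemma for infinite fields and by the theorem of Hogadi and Kulkarni \cite{HK}
for finite ones.

\subsection{The present proof.}
We construct no presentation of $X$, and we use none over a field. To kill the pullback
of a class along $u\colon U\to X$, take \emph{any} \'etale map $q\colon X\to\A^n_S$ and
restrict the class to the preimage of the curve
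\[
\A^1_U\to\A^n_S,\qquad t\mapsto q(u)+(t,t^N,\dots,t^{N^{n-1}}).
\]
This preimage is \'etale over $\A^1_U$ by construction. It has a $U$-point above $t=0$,
so no residue field extension has to be generated. The support lies in the zero locus
of one polynomial in $t$, and Hensel's lemma splits off the part near $t=0$.
Excision then gives a class on $\A^1_U$ that is the given one at $t=0$ and is zero
at $t=1$.

\subsection{Sources of the ideas.}
The two-step plan and the use of $\PP^1$ to control $\Gm$-loops are Morel's.
The vanishing theorem is known \cite{Voe,Mor1,SS}. We include its proof, by the
dimension count on the singular complex that \cite[Section 2]{BK2} uses following Ayoub.
Passing to a curve over $U$ with a section goes back to Quillen's proof of Gersten's
conjecture \cite{Qui}. Germs of homotopies issuing from $u$, together with henselian
Weierstrass preparation, are used by Balwe and Rani \cite[Section 2]{BR} to study
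retract rational varieties. The substitution is Kronecker's.
The closest argument we know is that of Du \cite[Lemma 4.1]{Du}, for torsors over a
perfect field. It uses exponents of the same kind to build a henselian presentation,
and it concludes with the section $1$ of the affine line, as we do.
Our contribution is the observation that pulling back along one polynomial curve makes
the presentation unnecessary, over any base.

\subsection{Conventions and standard facts.}\label{sec:conv}
Since $U$ is local, it lies over an affine open subscheme of $S$. Restriction to this
subscheme preserves the hypotheses and the groups in Theorem \ref{th:main}.
So from now on $S=\Spec R$, and $\Sm_S$ consists of the smooth $S$-schemes of finite
presentation. For the foundations see \cite{MV} and \cite[Appendix C]{Hoy}.

A presheaf of spectra is a Nisnevich sheaf if and only if it takes $\emptyset$ to $0$
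and elementary Nisnevich squares to homotopy cartesian squares. The category
$\SH_{S^1}(S)$ is formed by the $\A^1$-invariant sheaves, and
$[Y,F\wedge S^i]_{\SH_{S^1}(S)}=\pi_{-i}(L_{\A^1}F)(Y)$.
The usual description of maps from a compact object to a stabilisation
(cf.\ \cite[Theorem 5.2]{Voe}) reads
\begin{equation}\label{eq:stab}
[Y,\Sigma^\infty_{\Gm}F\wedge\Gm^{\wedge j}\wedge S^i]_{\SH(S)}
=\varinjlim_{l}\,
[Y_+\wedge\Gm^{\wedge l},F\wedge\Gm^{\wedge(l+j)}\wedge S^i]_{\SH_{S^1}(S)} .
\end{equation}

An \emph{essentially smooth} scheme is a cofiltered limit of objects of $\Sm_S$ along
affine maps. Presheaves, including the groups above, are evaluated on it by taking the
colimit. Finitely presented smooth morphisms and Nisnevich squares descend to a finite
stage of such a limit. Hence \eqref{eq:stab}, $\A^1$-invariance and the sheaf property
persist on essentially smooth schemes. In particular, if $E$ is an $\A^1$-invariant
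sheaf and $Y$ is essentially smooth, each presheaf $h=\pi_sE(-)$ has two properties.
\begin{itemize}
\item[(H)] The maps $0^*,1^*\colon h(\A^1_Y)\to h(Y)$ are equal.
\item[(E)] Let $\rho\colon C\to Y$ be a finitely presented \'etale map that is an
isomorphism over a finitely presented closed subscheme $Z\subset Y$. Then every class
in $h(C)$ that vanishes on $C-\rho^{-1}(Z)$ is the pullback of a class in $h(Y)$ that
vanishes on $Y-Z$.
\end{itemize}
Property (E) is exactness of the Mayer--Vietoris sequence at $h(C)\oplus h(Y-Z)$.

For a henselian local ring $A$ with residue field $k$ we use the following textbook
facts \cite[Tags 04GG, 04GH]{St}. A bar denotes the image over $k$.
\begin{itemize}
\item[(h1)] If $g\in A[t]$ and $\bar g=P_0Q_0$ with $P_0$ monic and prime to $Q_0$,
then $g=PQ$ with $P$ monic, $\bar P=P_0$ and $\bar Q=Q_0$.
\item[(h2)] Every $k$-point of the closed fibre of an \'etale $A$-scheme extends to a
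section over $A$.
\item[(h3)] A finite local $A$-algebra is henselian.
\end{itemize}
The remaining input is the bound on the dimension of the Nisnevich site, recalled in
Section \ref{sec:van}.

\section{Injectivity theorem}

In this section $S=\Spec R$ is an arbitrary affine scheme.

\begin{theorem}\label{th:inj}
Let $X$ be affine and let $q\colon X\to\A^n_S$ be \'etale. Let $u\colon U\to X$ be an
$S$-morphism from an essentially smooth local henselian scheme whose closed point lies
over $\sigma\in S$. Denote by $\eta$ the generic point of $\A^n_\sigma$, and put
\[
V=X\times_{\A^n_S}\Spec\calO_{\A^n_S,\eta}.
\]
Let $h=\pi_sE(-)$ for an $\A^1$-invariant sheaf of spectra $E$.
If $\alpha\in h(X)$ vanishes on $V$, then $u^*\alpha=0$.
\end{theorem}

\begin{proof}
Write $U=\Spec A$, let $k\supset k(\sigma)$ be the residue field of $A$, and put
$a=q\circ u\in A^n$. The scheme $V$ is the limit of the open subschemes $X_f$, where
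$f\in R[x_1,\dots,x_n]$ has non-zero image over $k(\sigma)$. So $\alpha$ vanishes on
one such $X_f$. Lemma \ref{lm:curve} below gives $\gamma\colon\A^1_U\to\A^n_S$ and
$P,Q\in A[t]$ such that
\[
\gamma(0)=a,\qquad f(\gamma(t))=PQ,\qquad P\text{ is monic},\qquad
\bar P=t^r,\qquad Q(0)\in A^\times .
\]
Form the fibre product along $\gamma$ and $q$,
\[
C=\Spec A[t,Q^{-1}]\times_{\A^n_S}X,
\]
with its maps $\rho\colon C\to\A^1_U$ and $p\colon C\to X$. The map $\rho$ is affine
and \'etale. Since $\gamma(0)=a$ and $Q(0)$ is a unit, the pair $(0,u)$ defines a
morphism $e\colon U\to C$. Put $Z=\Spec A[t]/(P)$. Then $C-\rho^{-1}(Z)=p^{-1}(X_f)$,
so $p^*\alpha$ vanishes there. If $r=0$, then $Z$ is empty and
$u^*\alpha=e^*p^*\alpha=0$. Assume that $r>0$.

The scheme $Z$ is finite over $U$ with closed fibre $\Spec k[t]/(t^r)$. Hence it is
local with residue field $k$, and it is henselian by (h3). The image under $e$ of the
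closed point of $U$ is a $k$-point $c$ over the closed point of $Z$. By (h2), the map
$\rho^{-1}(Z)\to Z$ has a section through $c$. A section of a separated \'etale map is
open and closed, so
\[
\rho^{-1}(Z)=Z_1\amalg Z_2,\qquad c\in Z_1,\qquad
\rho\colon Z_1\xrightarrow{\ \sim\ }Z .
\]
Replace $C$ by the quasi-compact open subscheme $C-Z_2$. It contains $c$, and therefore
all of $e(U)$, because $U$ is local. Now $\rho$ is an isomorphism over $Z$.

By (E) there is $\beta\in h(\A^1_U)$ that vanishes on $\A^1_U-Z$ and satisfies
$\rho^*\beta=p^*\alpha$. The section $t=1$ misses $Z$, since $\bar P(1)=1$ and so
$P(1)\in A^\times$. Thus (H) gives
\[
u^*\alpha=e^*p^*\alpha=e^*\rho^*\beta=0^*\beta=1^*\beta=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:curve}
Let $A$ be a henselian local ring with residue field $k$, let $a\in A^n$, and let
$f\in A[x_1,\dots,x_n]$ satisfy $\bar f\neq0$. Choose $N>\deg f$ and put
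$\gamma(t)=a+(t,t^N,\dots,t^{N^{n-1}})$. Then $f(\gamma(t))=PQ$ in $A[t]$, where $P$ is
monic, $\bar P=t^r$ for some $r\geq0$, and $Q(0)\in A^\times$.
\end{lemma}

\begin{proof}
The polynomial $\bar f(\bar a+y)\in k[y_1,\dots,y_n]$ is non-zero of degree less than
$N$. By uniqueness of expansions in base $N$, the substitution $y_\nu=t^{N^{\nu-1}}$
takes its distinct monomials to distinct powers of $t$. So the reduction of
$f(\gamma(t))$ is non-zero. Write it as $t^rQ_0$ with $Q_0(0)\neq0$, and apply (h1).
\end{proof}

\section{Vanishing theorem}\label{sec:van}

The small Nisnevich topos of a quasi-compact quasi-separated scheme $Y$ has homotopy
dimension at most the Krull dimension of $Y$. This is classical for noetherian $Y$, and
is \cite[Theorem 3.18]{CM} in general. Consequently every connective sheaf of spectra
$F$ on that site satisfies
\begin{equation}\label{eq:cd}
\pi_sF(Y)=0\quad\text{for } s<-\dim Y .
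\end{equation}
This applies to a connective sheaf $F$ on $\Sm_S$ and an essentially smooth $Y$.
Indeed, $F$ defines a sheaf on finitely presented \'etale $Y$-schemes by
\S\ref{sec:conv}. That sheaf is connective, because each class of negative degree comes
from a smooth $S$-scheme, where it dies on a Nisnevich cover.

\begin{theorem}[cf.\ {\cite[Lemma 4.3.1]{Mor1}, \cite[Proposition 3.1]{SS}}]
\label{th:van}
Let $V$ be an essentially smooth $S$-scheme with $\dim\A^m_V\leq d+m$ for all
$m\geq0$, and let $F$ be connective. Then
\[
[V_+\wedge\Gm^{\wedge l},F\wedge S^i]_{\SH_{S^1}(S)}=0
\quad\text{for all } i>d,\ l\geq0 .
\]
\end{theorem}

\begin{proof}
The $\A^1$-localisation of $F$ as a presheaf is the singular construction
$Y\mapsto|F(Y\times\Delta^\bullet)|$, where $\Delta^m\simeq\A^m$ is the algebraic
simplex. Homotopy colimits of spectra preserve homotopy cartesian squares, so this
presheaf is again a sheaf. Hence it is $L_{\A^1}F$. The formula remains valid for
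essentially smooth $Y$, since colimits commute with each other.

Take $Y=V\times(\PP^1)^l$. The realisation, computed without degeneracies, has an
exhaustive skeletal filtration with quotients $\Sigma^mF(Y\times\Delta^m)$, $m\geq0$.
Since $\dim(Y\times\Delta^m)\leq d+l+m$, all the quotients are $(-d-l)$-connective by
\eqref{eq:cd}. Hence so is $(L_{\A^1}F)(Y)$, that is,
$[Y,F\wedge S^{i+l}]_{\SH_{S^1}(S)}=0$ for $i>d$. The group in the statement is a direct
summand of this one, because $\Gm^{\wedge l}\wedge S^l\simeq(\PP^1)^{\wedge l}$ is a
direct summand of $(\PP^1)^l_+$ in $\SH_{S^1}(S)$.
\end{proof}

\section{Connectivity theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $i>d$ and $l\geq0$, and put
\[
h(Y)=[Y_+\wedge\Gm^{\wedge l},F\wedge S^i]_{\SH_{S^1}(S)}
=\pi_{-i}(\Omega^l_{\Gm}L_{\A^1}F)(Y).
\]
Every element of $h(U)$ has the form $u^*\alpha$, with $X\in\Sm_S$, $u\colon U\to X$
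and $\alpha\in h(X)$. Since $U$ is local, we may shrink $X$ so that it is affine and
has an \'etale map to some $\A^n_S$. Let $V$ be as in Theorem \ref{th:inj}.
By Lemma \ref{lm:dim} below and Theorem \ref{th:van}, $h(V)=0$. So $u^*\alpha=0$ by
Theorem \ref{th:inj}. Thus $h(U)=0$.

For $l=0$ this is the first equality. For $l\geq\max(0,-j)$ the sheaf
$F\wedge\Gm^{\wedge(l+j)}$ is connective, since its stalks are wedges of stalks of $F$.
Applying what we have just proved to it, we see that all terms of the colimit
\eqref{eq:stab} vanish for $Y=U$. This is the second equality.
\end{proof}

\begin{lemma}\label{lm:dim}
If $S$ satisfies \eqref{eq:D}, then the scheme $V$ of Theorem \ref{th:inj} satisfies
$\dim\A^m_V\leq d+m$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Since $V$ is \'etale over $W=\Spec\calO_{\A^n_S,\eta}$, it suffices to treat $W$.
If $S$ is noetherian, then $W$ is noetherian of dimension
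$\dim\calO_{S,\sigma}\leq d$, and we are done.

In general, consider a chain of specialisations of length $r$ in $\PP^m_W$.
After prolonging it we may assume that it ends at a closed point, which lies over
$\eta$. View the chain in $\PP^m\times\A^n_S$. The point $\eta$ starts a chain of $n$
specialisations in $\A^n_\sigma$, and these lift along the closed map
$\PP^m\times\A^n_S\to\A^n_S$. Hence $r+n\leq\dim(\PP^m\times\A^n_S)\leq d+m+n$.
\end{proof}

\appendix
\section{The hypothesis on the base}

Nothing above depends on this appendix. It shows that \eqref{eq:D} cannot be weakened
to $\dim S\leq d$ in Theorem \ref{th:main}, even when $U=S$ and $F$ is the sphere
spectrum. The example concerns the second equality. We make no claim about the first
equality alone under the weaker hypothesis.

\begin{nonum-proposition}
There is a henselian local ring $R$ of Krull dimension $1$ such that
$[\mathbf 1,\mathbf 1\wedge S^2]_{\SH(\Spec R)}\neq0$, where $\mathbf 1$ is the motivic
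sphere spectrum.
\end{nonum-proposition}

\begin{proof}
For a quasi-compact quasi-separated $\CC$-scheme $Y$ put
$H^p(Y)=[\mathbf 1,\mathbf 1\wedge S^p]_{\SH(Y)}\otimes\QQ$.
This theory commutes with filtered colimits of rings \cite[Appendix C]{Hoy}.
On noetherian schemes of finite dimension it ignores nilpotents and has
Mayer--Vietoris sequences for abstract blow-ups \cite[\S\S2.3, 3.3]{CD}.
It has such sequences for all Milnor squares of rings \cite{EHIK2}.
For smooth connected $Y$ it is rational motivic cohomology of weight zero, by a theorem
of Morel \cite[\S\S16.1, 16.2]{CD}. In that case $H^0(Y)=\QQ$ and $H^p(Y)=0$ for
$p\neq0$.

Let $D_0$ be the coordinate triangle in $X_0=\PP^2_\CC$. Let $X_{m+1}$ be the blow-up
of $X_m$ at all nodes of $D_m$, and let $D_{m+1}$ be the reduced preimage of $D_m$.
Each $D_m$ is a cycle of projective lines, and nodes map to nodes. Let
$B_m\subset K=\CC(X_0)$ be the semilocal ring of $X_m$ at the nodes of $D_m$. Put
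$B=\bigcup_mB_m$, and let $b\in B_0$ be an equation of $D_0$.

First, $B[1/b]=K$. Indeed, let $\Gamma_m\subset X_m$ be the strict transforms of an
irreducible curve not contained in $D_0$. The integers $\Gamma_m\cdot D_m$ are
non-negative, and at each step they drop by the sum of the multiplicities of $\Gamma_m$
at the nodes. So $\Gamma_m$ misses the nodes for large $m$. It follows that any element
of $K^\times$ is a unit of $B_m[1/b]$ for large $m$.

Second, $H^1(B/b)=\QQ$. Indeed, the Mayer--Vietoris sequences of the normalisations
identify both $H^1(D_m)$ and $H^1(B_m/b)$, compatibly, with the first cohomology of the
dual graph of $D_m$, which is a circle. The map $D_{m+1}\to D_m$ contracts disjoint
projective lines to points and is an isomorphism elsewhere, so it induces an
isomorphism on $H^*$. Now pass to the colimit.

Let $(B^h,I)$ be the henselisation of the pair $(B,bB)$, so that $I=bB^h$ and
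$B^h/I=B/b$. Put $R=\CC+I\subset B^h$. Whether a pair is henselian depends only on its
ideal as a non-unital ring \cite[Tag 09XI]{St}. Hence $R$ is henselian local with
maximal ideal $I$. As $I^2\subset bR$, this is the only prime containing $b$. The ring
$R[1/b]=B^h[1/b]$ is non-zero and ind-\'etale over $K$, hence of dimension $0$.
Thus $\dim R=1$.

The Milnor square $R=B^h\times_{B/b}\CC$ gives an exact sequence
\[
H^1(B^h)\oplus H^1(\CC)\to H^1(B/b)\to H^2(R).
\]
Its first term is zero, since $B^h$ is a filtered colimit of smooth $\CC$-algebras.
So $H^2(R)\neq0$.
\end{proof}

\end{document}
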